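# The local crossing number is hard to approximate within n^{1/2−ε}

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every ε > 0, it is NP-hard to distinguish 1-planar graphs from n-vertex graphs with local crossing number greater than n^{1/2−ε}. This holds for near-planar graphs with feedback vertex set number at most 2 and pathwidth at most 4. Previously, only constant approximation factors had been excluded. The exponent 1/2 is optimal on this class: we give an O(√n log² n)-approximation for all graphs with feedback vertex set number at most 2. The pathwidth bound is also optimal, since pathwidth 3 admits a constant-factor approximation.

## 1. Introduction

A graph is *k-planar* if it has a drawing with at most k crossings on each edge. The least such k is its *local crossing number* lcr(G). Graphs are simple. Drawings are polygonal and in general position. As in [7], adjacent edges may cross, and two edges may cross repeatedly. A graph is *near-planar* if deleting one edge makes it planar. We write fvs(G) for the least number of vertices whose deletion leaves a forest.

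### Previous results

Testing 1-planarity is NP-complete [8, 12], even for near-planar graphs [3] and for graphs of bounded bandwidth [1]. Urschel and Wellens [14] showed that it is NP-hard to distinguish lcr(G) ≤ k from lcr(G) ≥ 2k. They asked which gaps are hard for fixed k, and how well lcr can be approximated.

To my knowledge, the strongest results are those of Gima, Kobayashi and Okada [7]:

* Testing 1-planarity is NP-complete for near-planar graphs with fvs ≤ 3 and pathwidth at most 4. By a different reduction, it is NP-complete for graphs with fvs ≤ 2.
* Unless P = NP, lcr has no constant-factor approximation on graphs with fvs ≤ 2.

Their inapproximability result is inherited from the bandwidth problem [4, 11]. Bandwidth has a polylogarithmic approximation [5], so a polynomial gap needs a different source.

### New results

**Theorem 1.** For every fixed ε > 0, it is NP-hard to distinguish, for an n-vertex graph G, between

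$$\operatorname{lcr}(G)\le 1\qquad\text{and}\qquad \operatorname{lcr}(G)>n^{1/2-\varepsilon}.$$

This holds even if G is near-planar, has fvs(G) ≤ 2, and has pathwidth at most 4.

Theorem 1 implies all the results of [7] listed above, and it raises the gap from constant to polynomial. The next two theorems show that it is sharp.

**Theorem 2.** Given an n-vertex graph G with fvs(G) ≤ 2, one can compute in deterministic polynomial time an integer k with

$$k\le \operatorname{lcr}(G)\le O(k\sqrt n\log^2 n).$$

A drawing attaining the upper bound can be found in expected polynomial time.

**Theorem 3.** On graphs of pathwidth at most 3, lcr can be approximated within a factor 16 in polynomial time.

Thus, unless P = NP, neither the exponent 1/2 nor the pathwidth bound in Theorem 1 can be improved. The bound on fvs cannot be improved either, since graphs with fvs ≤ 1 are planar.

Theorem 3 is a simple complement to the other two. Münch, Pfister and Rutter [15] approximated lcr on edge-maximal graphs of small pathwidth. Biedl et al. [2] approximated the ordinary crossing number for pathwidth 3.

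**Borrowed ideas.** The use of two poles, bundles of parallel paths and a number-partition problem follows [7, 8]. Forcing a path to fold between barriers is familiar from bandwidth reductions [13]. The random stretching in Section 4.5 is in the spirit of Gupta's bandwidth algorithm for trees [9]. The main new ingredient is a gadget that still counts exactly when every edge is allowed polynomially many crossings.

## 2. Strip drawings

A *coloured forest* is a forest in which some leaves are coloured red or blue. A *strip drawing* is a drawing in ℝ × [0,1] with the red leaves on the top line, the blue leaves on the bottom line, and everything else strictly between. Its *cost* is the maximum number of crossings on an edge. Let scr(T) be the minimum cost of a strip drawing of T.

Suppose G − {u,v} is a forest. Obtain T(G) from this forest by attaching a new red leaf to each neighbour of u and a new blue leaf to each neighbour of v.

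**Lemma 4.** lcr(G) = scr(T(G)).

*Proof.* Given a strip drawing, extend the edges at red leaves to a point u above the strip, and the edges at blue leaves to a point v below it. Route the edge uv, if present, around the drawing. This adds no crossings.

Conversely, draw G on the sphere, delete uv if present, and remove small discs around u and v. This leaves a drawing of T(G) in an annulus. Each component is a tree, so its drawing lifts to the universal cover of the annulus, which is a strip. Place the lifted components far apart. The crossings on a lifted edge project injectively to crossings on the original edge. ∎

A *meridian* is a path from a red leaf to a blue leaf. Fix a strip drawing. We order meridians with distinct red leaves by the left-to-right order of those leaves. Two subgraphs are *apart* if they share no vertex and do not cross each other.

Let C be a path whose ends are both coloured leaves, and let p be a point of the strip not on C. Define s(p,C) ∈ ℤ₂ as the parity of the number of crossings of C with a generic curve in the strip from the far left to p. This does not depend on the curve, because C can be closed up outside the strip. For a meridian M, we say that p is *left* of M if s(p,M) = 0, and *right* of M otherwise.

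The following facts hold even if C or M crosses itself. For the last two, take the curve along a boundary line.

* **(S1)** The function s(·,C) is constant on every connected set disjoint from C.
* **(S2)** A red leaf not on M is left of M if and only if it precedes the red leaf of M.
* **(S3)** If both ends of C are red, then s(·,C) = 0 on the bottom line. If both are blue, then s(·,C) = 0 on the top line.

**Lemma 5.** Let N and N′ be meridians with exactly one common vertex, which is uncoloured. Let J be a connected subgraph that contains leaves of both colours and is apart from N and N′. Then J is left of both meridians or right of both.

*Proof.* The edges of N ∪ N′ split into a red–red path C and a blue–blue path C′. For p in J, facts (S1) and (S3) give

$$s(p,N)+s(p,N')=s(p,C)+s(p,C')=0.\qquad ∎$$

## 3. Proof of Theorem 1

We reduce from the following problem. We are given positive integers x₁,…,x_t, m, B in unary, with Σxᵢ = mB. Can the xᵢ be partitioned into m groups, each of sum B? This is NP-complete by the strong NP-completeness of 3-Partition [6]. After doubling, we may assume that B and all xᵢ are even. Put R = mB.

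### 3.1 Construction

Let K ≥ 2 be an integer, to be fixed later. We use two kinds of *blocks*.

* A *post* is a vertex with K red and K blue leaves. Two special posts, the *walls*, have K² leaves of each colour instead.
* A *band* is a path on K² vertices, each carrying one red and one blue leaf.

To join blocks in sequence, add an edge from the last vertex of each block to the first vertex of the next. A post is its own first and last vertex. Each joining edge is designated a *tie* or a *link*. The coloured tree T₀ consists of the following parts.

1. The *item* Iᵢ is the alternating sequence post, band, post, …, band, post with xᵢ bands, joined by ties.
2. The *ruler* is the sequence s₀, B bands, s₁, B bands, …, s_m, joined by links. The s_j are posts, and s₀ and s_m are the walls.
3. The *chain* is the sequence R bands, I₁, R bands, I₂, …, R bands, I_t. Its joining edges outside the items are links.
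4. One further link joins the last vertex p of the last ruler band to the first vertex of the chain.

Let h be the number of blocks. It is at least 11, is polynomial in the input size, and does not depend on K. Put c = 10h. Obtain T from T₀ by replacing

* each link by a path of cK edges;
* each leaf edge at a wall by a path of 2 edges;
* every other edge by a path of c edges.

Finally, obtain G by identifying all red leaves of T into a vertex u and all blue leaves into a vertex v. Then G is simple and T(G) = T. Since T₀ has at most 3hK² edges, of which fewer than h are links,

$$n=|V(G)|\le 4chK^2=40h^2K^2. \tag{1}$$

The idea is as follows. A link is long enough to pass a post but too short to pass a band. A band can pass another band by interleaving with it, but it cannot pass a post. The ruler must therefore spend one of its own bands on each item band that it passes.

### 3.2 Structure of G

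The graph G − {u,v} is a tree, so fvs(G) ≤ 2.

The uncoloured vertices of T₀ other than s_m form a path P. Delete one edge of the subdivided link ps_m. What remains of T has a crossing-free strip drawing, with P along the middle line and s_m drawn separately. Hence G is near-planar.

Now delete the subdivided path P from G − {u,v}. Each remaining component is a path, except for one path ending at the centre of a star. All these components have pathwidth at most 1. Traverse P, and at each vertex insert path decompositions of the components attached there, with that vertex added to their bags. This shows that G − {u,v} has pathwidth at most 2. So G has pathwidth at most 4.

### 3.3 A partition gives a 1-planar drawing

Given a partition, list the posts in this order: s₀, the posts of the items in group 1, s₁, the posts of the items in group 2, and so on, ending with s_m. The posts of each item appear consecutively, in their natural order.

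Between two consecutive posts of the same item there is a *gap*. The R gaps, numbered 1,…,R, cut the list into *stations* 0,…,R, each with at most three posts. The post s_j lies in station jB. The first and last posts of each item lie in even-numbered stations.

Assign to every band a gap and a direction.

* An item band traverses its own gap rightwards.
* The g-th ruler band traverses gap g rightwards.
* The R chain bands preceding Iᵢ follow a walk of exactly R steps between neighbouring stations. The walk starts at the station of the last post of I_{i−1}, or at station R if i = 1. It ends at the station of the first post of Iᵢ. Such a walk exists because R and both station numbers are even.

Divide each gap into K² consecutive slots. Each band assigned to the gap puts one vertex in each slot, following its direction. Order each slot arbitrarily. A slot has fewer than h vertices.

Place the uncoloured vertices of T₀ on the middle line in the resulting order. Draw the leaf edges of each vertex in a narrow vertical column. Draw all other edges as arcs above the middle line, so that two arcs cross only when their ends interleave, and then once. An arc xy crosses only edges that have an end strictly between x and y, and crosses each at most once.

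Band vertices have degree at most 5, and posts other than walls have degree at most 2K + 2. This gives the following bounds.

* A band edge or tie passes over fewer than 2h band vertices and no post. It has at most 10h = c crossings.
* A link passes over fewer than 2h band vertices and at most three posts, none of them a wall. It has at most 10h + 6K + 6 ≤ cK crossings.
* A leaf edge is crossed by at most one edge of each band and by fewer than h joining edges. It has at most 2h crossings.
* The leaf edges of the walls are uncrossed, since the walls come first and last.

We can therefore place the subdivision vertices so that each edge of T is crossed at most once. By Lemma 4, lcr(G) ≤ 1.

### 3.4 A drawing with few crossings gives a partition

Suppose that lcr(G) ≤ k, where k ≥ 1 and K ≥ 80h²k. Put q = ck, so that K ≥ 8hq. Fix a strip drawing of T of cost at most k, and identify each edge of T₀ with its path in T. A link has at most qK crossings. Every other edge of T₀ has at most q.

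Each band vertex y has a meridian M_y formed by its two leaf edges. At each post, pair the red leaves with the blue leaves. This gives K meridians (K² at a wall) that pairwise share only the post.

**Choosing representatives.** For each post z we choose one of its meridians, M_z. In each item band we choose an inner vertex μ, its *mark*, and with it the meridian M_μ. We make these choices one at a time, subject to two conditions.

* Each chosen meridian crosses no tie, no meridian M_y of a band end y, and no previously chosen meridian.
* The meridians chosen for walls and marks also cross no link.

The first condition concerns at most 7h edges of T₀, none of them a link. It excludes at most 7hq < K candidates. The second condition excludes at most hqK more. Walls and marks have at least K² − 2 > 7hq + hqK candidates. So all choices can be made.

Let Y be the set of posts, band ends and marks, ordered according to their meridians M_y. Let r be a post or mark, and let y ∈ Y∖{r}. Then M_y and M_r are apart, so (S1) and (S2) give

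$$y\text{ is left of }M_r\iff y<r. \tag{2}$$

**Three properties of the order.**

* **(A)** No post lies strictly between the ends of a tie.
* **(B)** No wall or mark lies strictly between the ends of a link.
* **(C)** No post lies strictly between two vertices of Y in the same band.

Properties (A) and (B) follow from the choice of meridians, (S1) and (2).

For (C), fix a post z and a band. By Lemma 5, each vertex y of the band lies on one common side σ(y) of all those meridians of z that are apart from M_y. Let y and y′ be consecutive band vertices. The five edges of M_y ∪ yy′ ∪ M_{y′} have at most 5q < K crossings, so some meridian of z is apart from all five. Hence σ(y) and σ(y′) are defined, and they are equal by (S1). Thus σ is constant on the band. For y ∈ Y, the side σ(y) is the side of M_z on which y lies. Now (2) gives (C).

**Assigning items to groups.** By symmetry, assume s₀ < s_m. The blocks other than the walls are connected by ties and links. By (A)–(C), their vertices in Y all lie on one side of s₀, and all lie on one side of s_m. By (B), the other end of the link at s₀ precedes s_m, and the other end of the link at s_m follows s₀. So all these vertices lie between the walls.

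By (A) and (C), the set Y ∩ Iᵢ lies entirely on one side of each s_j. Hence there is a j with s_{j−1} < y < s_j for all y ∈ Y ∩ Iᵢ. Choose one such j and put xᵢ in group j.

**Counting.** Let μ be a mark whose band is tied to the posts z and z′. By (A) and (C), no post lies strictly between μ and z, or between μ and z′. Thus z and z′ are the nearest posts on the two sides of μ. Distinct item bands have distinct pairs {z,z′}. It follows that any two marks are separated by a post.

Follow the ruler from s_{j−1} to s_j, listing these two posts and the band ends in between. Every mark of an item in group j lies strictly between two consecutive entries of this list. By (B), those entries are the two ends of a band. By (C) and the preceding paragraph, at most one mark lies between the ends of any one band.

This part of the ruler has B bands, and Iᵢ has xᵢ marks. So group j has sum at most B. The total is mB, so every group has sum exactly B.

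### 3.5 Parameters

We may assume ε < 1/2. Let a = ⌈3/ε⌉, k = hᵃ and K = 80h²k. The construction takes polynomial time. By (1) and h ≥ 11,

$$n\le 256000\,h^{2a+6}\le h^{2a+12},$$

so n^{1/2−ε} ≤ hᵃ = k. A yes-instance gives lcr(G) ≤ 1. A no-instance gives lcr(G) > k ≥ n^{1/2−ε}. ∎

## 4. Proof of Theorem 2

**Proposition 6.** There is a deterministic polynomial-time procedure that takes a coloured forest T with n ≥ 2 vertices and an integer k ≥ 1, and behaves as follows.

* If scr(T) ≤ k, it accepts.
* If it accepts, then T has a strip drawing of cost O(k√n log² n), which can be found in expected polynomial time.

Theorem 2 follows. If G is planar, output 0. Otherwise find u and v by trying all pairs, and output the least k ≥ 1 accepted for T(G). This forest has at most 3|V(G)| vertices, and Lemma 4 gives both bounds.

To prove the proposition, put

$$L=\lceil\sqrt n\,\rceil,\qquad \lambda=\lfloor\log_2 n\rfloor,\qquad H=(L+1)(\lambda+1),\qquad W=30kH+1 .$$

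The procedure reduces T to a forest F, and accepts if F passes three tests. We show that each test is passed when scr(T) ≤ k. We also show that passing all three yields a drawing of cost O(W log n).

### 4.1 Removing ears

A *red ear* is a path a, q₁, …, q_L, b with the following property: after deleting the edges aq₁ and q_Lb, the component J containing the qᵢ has no blue leaf. To *remove* the ear, delete J and attach a new red leaf, called a *stub*, to each of a and b. Blue ears are defined symmetrically.

A removal deletes at least L original vertices and does not increase the number of vertices. So any sequence of removals has length at most n/L ≤ L and creates at most 2L stubs.

**Lemma 7.** Suppose F arises from T by removing ears. A strip drawing of F of cost κ yields a strip drawing of T of cost at most κ + 4L.

*Proof.* Reinsert the ears in reverse order. For a red ear, enlarge the strip upwards and extend the edges at all red leaves vertically. The two stubs stop halfway and become q₁ and q_L. Join them by a horizontal segment, which crosses at most n of the extensions. Place q₂,…,q_{L−1} on it so that each new edge has at most ⌈n/(L−1)⌉ ≤ 2L crossings.

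The rest of J consists of trees without blue leaves hanging from the qᵢ. Draw them without crossings in narrow columns above the qᵢ. Each old edge gains at most two crossings. Thus one reinsertion changes the cost from κ′ to at most max(κ′ + 2, 2L). There are at most L reinsertions. ∎

We choose the ears as follows. Root each component of T. Consider each vertex x at a depth jH, with j even, that has no blue descendant within distance H in T. While x is still connected to a descendant at distance H, do the following.

Let T′ be the union of the surviving paths from x to such descendants. Descend from x in T′, always choosing a child with the fewest leaves of T′ in its subtree. This path has H − 1 inner vertices, and at most λ of them have two or more children in T′. Since H − 1 − λ = L(λ+1), some L consecutive inner vertices q₁,…,q_L each have only one child in T′. Let a and b be their two neighbours on the path.

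All original vertices of the corresponding component J are descendants of x, with depth strictly between jH and (j+1)H. None of them is blue. Any stub attached to them was created for the same value of j, so it is red. Thus we have found a red ear, and we remove it.

Do the same for odd j with the colours exchanged. Let F be the final forest. Call a meridian of F *short* if it has at most 2L edges and contains no stub. A short meridian is also a meridian of T.

**Lemma 8.** Let Q be a path of F whose ends lie on short meridians. Every vertex of Q is within distance 5H, in T, of both a red leaf and a blue leaf.

*Proof.* The path Q is a path of T. So each of its vertices p is an ancestor of, or equal to, an end y of Q. If dist(p,y) ≤ 3H, use the short meridian through y.

Otherwise, the first 3H edges from p towards y pass through vertices at depths jH, (j+1)H and (j+2)H, for some j. Each of the first two is still connected in F to a descendant at distance H. By the construction of F, one of them has a blue descendant within distance H, and the other has a red one. ∎

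### 4.2 Heavy vertices

A *branch* at a vertex y is a component of F − y containing a neighbour of y. A branch is a *twig* if it has at most L vertices, has no stub, and does not have leaves of both colours. A twig is red, blue or colourless according to its leaves.

Call y *heavy* if it has at least W red twigs and at least W blue twigs. A heavy vertex has degree greater than L, so it lies in no twig.

When showing that a test is passed, we assume scr(T) ≤ k and fix a strip drawing of T of cost at most k. The tests themselves do not use this drawing. For a heavy vertex z, pair W red twigs with W blue twigs. This gives short meridians N₁ < … < N_W that pairwise share only z. Since W is odd, they have a median, which we call M_z.

**Lemma 9.** Let z be heavy, and let M and M′ be short meridians in the same branch at z. In a drawing of cost at most k, we cannot have M < M_z < M′.

*Proof.* Suppose otherwise. Let Q be the path joining the red leaves y of M and y′ of M′. The branch containing Q has both colours, so it is not a twig. Hence the component of T − z containing Q shares no vertex with any Nᵢ.

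For p ∈ Q, let φ(p) be the number of indices i such that p is right of Nᵢ. By (S1), φ changes by at most k along an edge. Call p *low* if φ(p) ≤ 10kH, and *high* if φ(p) ≥ W − 10kH.

Suppose p lies in a connected subgraph of T − z with at most 10H edges and with leaves of both colours. This subgraph is apart from all but at most 10kH of the Nᵢ. By Lemma 5, p is then low or high. This applies to y and y′. By Lemma 8, it also applies to every vertex of Q at distance more than 5H from z.

By (S2), φ(y) < W/2 < φ(y′), so y is low and y′ is high. Fewer than 10H vertices of Q are within distance 5H of z, because Q is a path in a tree and avoids z. So some low vertex and some high vertex are at distance at most 10H on Q. This gives W − 20kH ≤ 10kH, contradicting the choice of W. ∎

**Test 1.** In each component of F, the heavy vertices lie on one path.

*This test is passed if scr(T) ≤ k.* Take three heavy vertices in one component, with M_z < M_{z′} < M_{z″}. The meridians M_z and M_{z″} avoid z′. By Lemma 9 they lie in different branches at z′, so z′ is on the path from z to z″. Hence the minimal subtree containing the heavy vertices has at most two leaves.

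### 4.3 Slabs

We draw the components of F side by side. Components with at most two vertices are trivial. We divide each other component into subtrees called *slabs*.

A component without heavy vertices is a single *wide* slab. Otherwise, let z₁,…,z_r be its heavy vertices in path order.

* For 1 ≤ i < r, let Pᵢ be the path from zᵢ to z_{i+1}. The slab Sᵢ consists of Pᵢ and all branches at its inner vertices that avoid Pᵢ. It is *narrow* if Pᵢ has fewer than L edges, and *wide* otherwise.
* There are two further wide slabs, initially S₀ = {z₁} and S_r = {z_r}.
* Consider each branch at zᵢ that is not a twig and contains no heavy vertex. Add it, with its edge to zᵢ, to S_{i−1} or Sᵢ. Choose a wide slab if possible.

The vertices zᵢ and z_{i+1}, when they exist, are the *left* and *right ports* of Sᵢ. They are its only heavy vertices.

It suffices to draw each slab in a full-height rectangle of the strip, with its ports on the corresponding sides. We then glue the rectangles in order. The twigs at zᵢ are drawn without crossings along the common side: blue twigs downwards and all others upwards.

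**Lemma 10.** Let S be a slab, X ⊆ E(S), and f: V(S) → ℤ. Suppose that:

1. X contains all edges of S at ports, and no component of S − X has leaves of both colours;
2. f is constant on each component of S − X and changes by at most 2 along each edge;
3. f is minimal at the left port and maximal at the right port, when these exist;
4. for each integer t, at most Λ edges of X have an end in f⁻¹(t).

Then S has a drawing of the required kind with cost O(Λ).

*Proof.* Call the ends of the edges of X *terminals*. In a component of S − X with τ terminals, take the minimal subtree connecting them. It has at most τ leaves, so at most 3τ of its edges meet its vertices of degree at least 3. Add these edges to X. Now condition 4 holds with 7Λ, and the terminals of each component lie on a path.

The ports are single-vertex components. Put them at mid-height on the sides of the rectangle. Give the other components disjoint vertical columns, ordered by f. Draw a component without blue leaves in the top third of its column, without crossings. Its terminal path runs along the lower edge of that third, and the trees hanging from the path lie above it. Draw the other components symmetrically in the bottom third. If a component is a single coloured leaf, continue its edge vertically through that third.

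The edges of X now have to join points on the boundary of the middle third of the rectangle. Draw them there so that two cross only if their ends interleave, and then once. Edges with disjoint f-ranges do not interleave. By conditions 2 and 4, each edge has O(Λ) crossings. ∎

### 4.4 Narrow slabs

Let Sᵢ be narrow. For p ∈ Pᵢ, let U_p be the union of the branches at p that belong to Sᵢ, avoid Pᵢ, and are not twigs.

**Test 2.** Each U_p contains at most W edge-disjoint meridians.

This is a maximum-flow computation.

*This test is passed if scr(T) ≤ k.* Suppose U_p is nonempty. Then p is an inner vertex of a path of fewer than 2L edges between heavy vertices z and z′, and U_p avoids this path. This is clear if p is not a port. If p is a port, it holds because both slabs at p must be narrow.

Let M be a short meridian in U_p. Then M and M_{z′} lie in one branch at z, while M and M_z lie in one branch at z′. By Lemma 9, M is the middle one of these three meridians. The path between the red leaves of M_z and M_{z′} has at most 4L edges and shares no vertex with M. By (S1) and (S2), it crosses M.

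So an edge-disjoint family in U_p has at most 4kL short meridians. At most 2L of its members contain a stub, and at most L have more than 2L edges. The total is at most 7kL ≤ W.

**Drawing a narrow slab.** Assume Test 2 is passed. Let f(y) be the distance from zᵢ to the vertex of Pᵢ nearest to y. Put the following edges into X:

* the edges of Pᵢ;
* at each inner vertex of Pᵢ, the edges to its twigs of the rarer colour (red or blue), of which there are fewer than W;
* for each p, the edges from p to U_p;
* for each p, a minimum edge set separating the red leaves from the blue leaves in U_p.

Each branch in U_p has more than L vertices, or a stub, or a meridian. So there are at most 3L + W such branches. By Menger's theorem, each separating set has at most W edges. Lemma 10 therefore applies with Λ = O(W).

### 4.5 Wide slabs

Let S be wide. If S has a port, we may assume by reflection that it has a left port, and we root it there. If it has no port, root it at any non-leaf vertex. Let z′ be the second port, if there is one. Its depth is at least L. Write S_y for the subtree of S rooted at y.

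Call y *exceptional* if S_y contains z′, or a stub, or more than L vertices. The *core* consists of the root, the exceptional vertices, and the vertices y such that S_y has leaves of both colours. The core is closed under taking ancestors.

If a core vertex y has a child y′ outside the core, then S_{y′} is a twig at y. In that case y is not heavy, since twigs at ports do not belong to slabs. Let w(y) be the smaller of the numbers of red and blue twigs of this form at y, and put ω(y) = 1 + w(y). Then ω(y) ≤ W, and the total weight ω of the core is at most n.

An *antichain* is a set of vertices none of which is a proper ancestor of another.

**Test 3.** Let A be any antichain of the core whose members are descendants, at distance at most 2L, of one vertex. Then ω(A) ≤ 5W.

Maximum-weight antichains in a rooted tree can be computed bottom-up, so this test takes polynomial time.

*This test is passed if scr(T) ≤ k.* We may assume that A does not contain the root. The subtrees S_y for y ∈ A are disjoint, so at most 3L + 1 members of A are exceptional.

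For each y ∈ A with w(y) ≥ 1, take w(y) edge-disjoint meridians through its child twigs. For each non-exceptional y ∈ A with w(y) = 0, take one meridian in S_y. We obtain a family 𝓜 of edge-disjoint short meridians, at most W from each S_y, with

$$\omega(A)\le 2|\mathcal M|+3L+1.$$

Each red leaf of 𝓜 is within distance L of the corresponding y. So the path between the leftmost and rightmost of these leaves has at most 6L edges. It meets at most two of the subtrees S_y. By (S1) and (S2), it crosses every member of 𝓜 in the other subtrees. Thus |𝓜| ≤ 2W + 6kL, and

$$\omega(A)\le 4W+12kL+3L+1\le 5W.$$

**Drawing a wide slab.** Assume Test 3 is passed. For each core vertex x whose depth is divisible by L, choose δ_x ∈ {0,…,L−1} uniformly and independently. Consider a core edge whose lower end is a descendant of x at distance i ∈ {1,…,L}. Give it length 2 if i ≤ δ_x, and length 1 otherwise. Let g(y) < 2n be the resulting distance from the root to y.

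**Claim.** With probability at least 1/2, the following holds for all integers D with L ≤ D ≤ 4n and all residues ρ modulo D. The core vertices y with g(y) ≡ ρ (mod D) have total weight O(W log n).

*Proof.* Fix D and ρ. For each x as above, let C_x be the set of its core descendants at distances L,…,2L−1. These sets, together with the set of core vertices of depth less than L, partition the core.

On each of these sets, g lies in an interval of fewer than 4L integers. So it takes at most four values congruent to ρ. Every level set of g is an antichain. By Test 3, each set therefore contributes weight at most 20W. Write the contribution of C_x as 20W·Z_x, where 0 ≤ Z_x ≤ 1.

Increasing δ_x by one increases g by one throughout C_x. Since D ≥ L, for any fixed values of the other variables the expectation of Z_x is at most ω(C_x)/(20WL).

Split the vertices x into two classes according to the parity of depth(x)/L. Fix one class and condition on the variables of the other class. Reveal the remaining variables in order of depth. Then Z_x is determined as soon as δ_x is revealed. Using 2^Z ≤ 1 + Z on [0,1] and summing over the fixed class, we get

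$$\mathbb E\big[2^{\sum Z_x}\big]\le \exp\Big(\frac{n}{20WL}\Big)\le 2 .$$

By Markov's inequality, ΣZ_x exceeds 2 log₂ n + 7 with probability at most 1/(64n²). A union bound over the two classes and at most 16n² pairs (D,ρ) proves the claim. ∎

The conclusion of the claim can be checked in polynomial time, so we resample until it holds. Take D = 2g(z′) if z′ exists, and D = 4n otherwise. For a core vertex y, let f(y) be the distance from g(y) to the nearest multiple of D. Give every other vertex the value of its nearest core ancestor. Then f is minimal at the root and maximal at z′, and it changes by at most 2 along each edge.

Let X consist of the core edges and, at each core vertex y, the w(y) edges to child twigs of the rarer colour. Conditions 1–3 of Lemma 10 hold.

An edge of X with an end in f⁻¹(t) is the parent edge, or one of the w(y) chosen edges, of a core vertex y with |f(y) − t| ≤ 2. Each value of f corresponds to at most two residues modulo D. By the claim, condition 4 holds with Λ = O(W log n).

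### 4.6 Completing the proof

All three tests are passed when scr(T) ≤ k. When they are passed, every slab has a drawing of cost O(W log n), and hence so does F. Lemma 7 then gives a strip drawing of T of cost

$$O(W\log n)+4L=O(k\sqrt n\log^2 n).$$

This proves Proposition 6 and Theorem 2. ∎

## 5. Proof of Theorem 3

Let G have pathwidth at most 3. If G is planar, output 0. Otherwise, let r be the maximum number of common neighbours of three distinct vertices. We prove

$$\frac{r-2}{6}\le \operatorname{lcr}(G)\le 2r .$$

Since lcr(G) ≥ 1, it follows that lcr(G) ≤ 2r ≤ 16 lcr(G), and we output 2r.

**Lower bound.** The crossing number of K_{3,r} is ⌊r/2⌋⌊(r−1)/2⌋ ≥ r(r−2)/4 (Zarankiewicz; see [10]). A k-planar drawing of K_{3,r} has at most 3rk/2 crossings. Hence r ≤ 6k + 2.

**Upper bound.** By the standard normalisation, G has a path decomposition in which every bag has four vertices and consecutive bags share three. So G can be built from an initial *active* triple in steps. Each step adds a vertex whose earlier neighbours are all active, and then deactivates one of the four vertices.

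Group the steps into phases. In a phase with active triple {a,b,c}, some vertices are added and immediately deactivated. Then, except possibly in the last phase, a new vertex d replaces one active vertex, say a.

We maintain a closed disc that meets the current drawing only in the three active vertices, which lie on its boundary. A phase is drawn as follows.

1. Draw the immediately deactivated vertices with at most two neighbours near the boundary, without crossings. Shrink the disc to avoid them.
2. If d exists, split the disc by a curve from b through d to c. Draw the edges bd and dc, if present, along this curve. Reserve the part not containing a, slightly shrunk, for the next phase.
3. Regard the part containing a as a convex disc. In it, draw the at most r immediately deactivated vertices with three neighbours, and the edge ad if present. Use straight segments in general position.

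In step 3, adjacent edges do not cross. So an edge of one of the three-edge stars has at most 2(r−1) + 1 crossings, and ad has at most 2r. Later phases do not cross these edges. ∎

## 6. What remains open

Theorem 2 covers only graphs with fvs ≤ 2. I do not know whether an n^{1/2+o(1)}-approximation exists for all graphs. Theorem 3 also does not settle the complexity of exact 1-planarity testing at pathwidth 3.
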